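\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\COST}{\mathrm{COST}}

\begin{document}
\title[Hitting Time Minimization in Markov Chains]{On a Potential Theoretic Approach to Hitting Time Minimization in Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-center problem for random walks: given a Markov chain, choose $k$ absorbing states so as to minimize the expected time to absorption from the worst starting state. We give a deterministic constant factor approximation algorithm. It applies to \emph{every} finite chain, reversible or not, allows states to have different costs, and never exceeds the budget. We also show that the hitting time can be brought within a factor $1+\epsilon$ of the optimum by spending $O(1/\epsilon)$ times the budget, and that this order of growth is optimal unless $\mathrm{P}=\mathrm{NP}$. Both guarantees carry over to the problem of adding $k$ shortcut edges to minimize the maximum hitting time between two groups of vertices. For that problem, Adriaens, Wang and Gionis (KDD 2023) obtained a ratio of $O(d\log^* k)$ in undirected graphs of maximum degree $d$. Our ratio is an absolute constant, and holds in directed graphs as well.
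\end{abstract}

\maketitle

\section{Introduction}
Where should a few targets be placed in a network so that a random walk finds one of them quickly? In the version of this question studied here, we are given a Markov chain and a budget, and we may turn some states into \emph{traps}. A placement is judged by the expected time until the chain is trapped, when it starts from the least favorable state.

Questions of this type arise in at least two areas. In \emph{leader selection}, agents repeatedly average the values of their neighbors while a few leaders hold a fixed value. The speed of convergence is governed by the time a random walk takes to reach the leaders \cite{BNS10,CABP14,Hunt17,Hunt18}. In \emph{graph mining}, the walk models a user browsing a network. One wants a set of vertices that the user reaches soon \cite{LYHC14,MMG15}, or a set of new links that lead the user out of a one-sided region \cite{HMRU21,AWG23,GMS26}.

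The problem comes in several variants. The first choice is the objective. The hitting time from a fixed start is a supermodular function of the set of traps, and so is its average over starts. The greedy algorithm therefore approximates the best \emph{reduction} in average hitting time (see, e.g., \cite{MMG15}). This gives no multiplicative bound on the time that remains, which may be a tiny fraction of the original. We will bound the remaining time, for all starts at once.

The second choice is whether the budget may be exceeded. A maximum of supermodular functions need not be supermodular. The general method for such objectives is a reduction to submodular covering, which overspends by a logarithmic factor, and for arbitrary functions this cannot be avoided \cite{KMGG08}. We will give one algorithm that does not overspend, and another that overspends by a constant factor and gets a nearly optimal hitting time.

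The third choice is the class of chains. Walks on undirected graphs are reversible, which makes electrical and spectral methods available. Recommendation graphs and influence networks are usually directed. We will assume nothing about the chain beyond finiteness.

The closest earlier work is that of Adriaens, Wang and Gionis \cite{AWG23}. They take an undirected graph with red and blue vertices, and add $k$ red--blue edges to minimize the largest hitting time of the blue set. They give two algorithms. One passes through the average hitting time, and has ratio $O(n^{3/4})$ using $O(k\log n)$ edges. The other uses $k$ edges and has ratio $O(d\log^* k)$, where $d$ is at most the maximum degree. It treats pairwise hitting times as asymmetric distances and runs an asymmetric $k$-center algorithm \cite{PV98,Archer01}. Since asymmetric $k$-center is hard to approximate within $\Omega(\log^* n)$ \cite{CGH05}, a better algorithm for that subproblem cannot give a constant. More recently, Gionis, Mazzetto and Sarpe \cite{GMS26} obtained guarantees for the average hitting time without overspending, with ratios that depend on the instance. We know of no earlier constant factor approximation for the maximum hitting time, either for traps or for edges.

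We show that a constant is achievable, and the proof makes no use of distances between pairs of states. We replace the probability of reaching \emph{some} trap by a weighted sum of the probabilities of reaching the individual traps, and optimize the weights by linear programming. A maximum principle shows that, when rounding, it suffices to control the error on the states that carry weight. This avoids a union bound over starting states, and with it the logarithmic loss. To remove the remaining constant loss in the budget, we let the chain run for a longer time. A trap to which the chain seldom returns then needs only a small weight. The states to which it keeps returning are served separately, each at the expense of its own part of the optimum.

\section{Trapping Model and Results}
\label{sec:model}

We are given a set $V$ of $n$ states and rational rates $a(u,v)\ge 0$ for $u\neq v$. The continuous time chain $X$ jumps from $u$ to $v$ at rate $a(u,v)$. Its Laplacian $L$ is defined by
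\[ (Lf)(u)=\sum_{v\ne u} a(u,v)\,\bigl(f(u)-f(v)\bigr). \]
We write $\Pro_v$ and $\Ex_v$ when the chain starts at $v$. For $S\subseteq V$, let $\tau_S\ge0$ be the first time at which the chain is in $S$, with $\tau_S=\infty$ if there is none.

\begin{defn}
The hitting time of $S$ from $v$ is $H(v,S)=\Ex_v[\tau_S]$. The \emph{maximum hitting time} of $S$ is $H(S)=\max_{v\in V}H(v,S)$.
\end{defn}

An instance also has a set $Z\subseteq V$ of existing traps, which may be empty, and a set $A\subseteq V\setminus Z$ of \emph{sites} where new traps may be placed. Each site $s$ has a rational cost $c_s>0$, and $c(S)=\sum_{s\in S}c_s$. For a budget $B$ and a deadline $t$, define
\begin{align*}
\OPT(B)&=\min\{H(Z\cup S): S\subseteq A,\ c(S)\le B\},\\
\COST(t)&=\min\{c(S): S\subseteq A,\ H(Z\cup S)\le t\}.
\end{align*}
The $k$-center problem is the case $Z=\emptyset$, $A=V$, $c\equiv1$ and $B=k$.

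\subsection{A note about continuous time}
Discrete time chains are a special case. Given a transition matrix $P$, take $a(u,v)=P(u,v)$ for $u\ne v$. The resulting chain makes the steps of $P$ at the rings of a Poisson clock of rate $1$, so all expected hitting times are the same.

The model also covers leader selection in directed networks. Suppose that the agents in $S$ hold the value $0$, and that the others start in $[-1,1]$ and follow $\dot y=-Ly$. The largest possible error at time $t$ is $\max_v\Pro_v(\tau_S>t)$. By Markov's inequality and the Markov property, the time needed to bring this error down to $1/2$ lies between $H(S)/2$ and $2H(S)$.

\subsection{Results}
All our algorithms are deterministic. We have not tried to optimize the constants.

\begin{theorem}
\label{thm:budget}
There is a polynomial time algorithm that, for any instance and any budget $B$, finds $S\subseteq A$ with $c(S)\le B$ and $H(Z\cup S)\le 2^{20}\,\OPT(B)$.
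\end{theorem}

\begin{theorem}
\label{thm:deadline}
There is a polynomial time algorithm that, for any instance, any $t>0$ with $\COST(t)<\infty$, and any $\epsilon\in(0,1]$, finds $S\subseteq A$ with
\[ H(Z\cup S)\le(1+\epsilon)t\qquad\text{and}\qquad c(S)\le\frac{512}{\epsilon}\,\COST(t). \]
\end{theorem}

Both results are best possible up to the values of the constants.

\begin{theorem}
\label{thm:hard}
Unless $\mathrm{P}=\mathrm{NP}$, the following hold even for unit costs.
\begin{enumerate}
\item[(a)] The factor in Thm.~\ref{thm:budget} cannot be made smaller than $3/2$.
\item[(b)] For every integer $d\ge3$ and every $\epsilon<1/d$, the cost factor in Thm.~\ref{thm:deadline} cannot be made a constant smaller than $d-1$.
\end{enumerate}
\end{theorem}

In the \emph{shortcut problem}, called BMMH in \cite{AWG23}, we are given a simple graph with red and blue vertices, in which every red vertex has an outgoing edge. We may add $k$ new edges from red to blue vertices. The objective is the maximum, over red starting vertices, of the expected number of steps the simple random walk takes to reach a blue vertex.

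\begin{corollary}
\label{cor:shortcut}
In directed as well as undirected graphs, the shortcut problem has a polynomial time $O(1)$-approximation that adds at most $k$ edges. For every fixed $\epsilon\in(0,1]$, one can also find in polynomial time $O(k/\epsilon)$ edges whose objective is within a factor $1+\epsilon$ of the optimum for $k$ edges.
\end{corollary}

\section{Potential theoretic basics}
\label{sec:basics}
The facts in this section are classical (see, e.g., \cite{KSK76}). We include the short proofs.

A \emph{killed chain} on a finite set $U$ has jump rates as above, and also dies at rate $\kappa(u)\ge0$ while it is at $u$. We require that it dies almost surely from every start. If it dies before reaching $S$, then $\tau_S=\infty$. The matrix $M=L+\operatorname{diag}(\kappa)$ is invertible, and the entry $G(v,s)$ of $G=M^{-1}$ is the expected time spent at $s$ when starting from $v$. Let $G^S(v,s)$ be the expected time spent at $s$ before $\tau_S$. For $f:U\to\mathbb{R}$, put
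\begin{align*}
g(s)&=G(s,s), & R_Sf(v)&=\Ex_v\bigl[f(X(\tau_S));\ \tau_S<\infty\bigr],\\
h_S(v)&=\Pro_v(\tau_S<\infty), & h^S_s(v)&=\Pro_v(\tau_{\{s\}}<\tau_S).
\end{align*}
Thus $h_S=R_S1$. We abbreviate $h_{\{s\}}$ to $h_s$.

The strong Markov property at the first visit to $s$ gives
\begin{equation}
G(v,s)=h_s(v)\,g(s)\qquad\text{and}\qquad G^S(v,s)\le h^S_s(v)\,g(s).
\label{eq:green}
\end{equation}
In particular, $Mh_s$ equals $1/g(s)$ at $s$ and vanishes elsewhere. Every $f$ satisfies $f=G(Mf)$, that is, $f(v)$ is the expected integral of $Mf$ along the trajectory from $v$. Splitting this integral at $\tau_S$ gives Dynkin's formula,
\begin{equation}
f=R_Sf+G^S(Mf).
\label{eq:dynkin}
\end{equation}

\begin{defn}
A function $\varphi$ is \emph{excessive} if $M\varphi\ge0$.
\end{defn}

The constant $1$ is excessive. Every excessive $\varphi$ is nonnegative, and satisfies $R_S\varphi\le\varphi$ by Eqn.~\ref{eq:dynkin}. The next lemma is the Riesz decomposition of $R_S\varphi$. It turns a set of traps into a solution of a linear program.

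\begin{lemma}
\label{lem:riesz}
Let $\varphi\le1$ be excessive and let $S\subseteq U$. Then $R_S\varphi$ is excessive, and
\[ R_S\varphi=\sum_{s\in S}x_sh_s,\qquad\text{where}\quad x_s=g(s)\,(MR_S\varphi)(s)\in[0,1]. \]
\end{lemma}
\begin{proof}
Conditioning on the first jump shows that $MR_S\varphi=0$ outside $S$. At $s\in S$, the functions $R_S\varphi$ and $\varphi$ agree. Since $R_S\varphi\le\varphi$ and the off-diagonal entries of $M$ are nonpositive, $(MR_S\varphi)(s)\ge(M\varphi)(s)\ge0$. The expansion follows from $R_S\varphi=G(MR_S\varphi)$ and Eqn.~\ref{eq:green}. Evaluating it at $s$ gives $x_s\le\varphi(s)\le1$.
\end{proof}

We record two more facts. First, $h_{T}$ is excessive for every $T$, so $h_T\ge R_Sh_T$. Hence, for $p\ge0$,
\begin{equation}
h_T\ge p\ \text{ on }S\quad\Longrightarrow\quad h_T\ge p\,h_S\ \text{ everywhere}.
\label{eq:chain}
\end{equation}
Second, let $s\notin S$. The strong Markov property gives $R_S\varphi=R_{S\cup\{s\}}R_S\varphi$, and $\varphi-R_S\varphi$ vanishes on $S$. Therefore
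\begin{equation}
R_{S\cup\{s\}}\varphi(v)-R_S\varphi(v)=h^S_s(v)\,\bigl(\varphi(s)-R_S\varphi(s)\bigr).
\label{eq:gain}
\end{equation}
In particular, for excessive $\varphi$ the function $R_S\varphi$ is nondecreasing in $S$.

Most of the time, our killed chain will be the input chain with a constant killing rate. Its hitting probabilities are related to the original hitting times as follows.

\begin{lemma}
\label{lem:convert}
Let $U=V$ and $\kappa\equiv q>0$. Then $1-h_S(v)\le qH(v,S)$ for all $v$. Conversely, if $h_S\ge p>0$ everywhere, then $H(S)\le\frac{1-p}{pq}$.
\end{lemma}
\begin{proof}
Run the input chain together with an independent Poisson clock of rate $q$, and regard the first ring as the time of death. Let $N$ be the number of rings before the input chain reaches $S$. Then $\Ex_v[N]=qH(v,S)$ and $\Pro_v(N\ge1)=1-h_S(v)$, which gives the first claim. If $h_S\ge p$, the Markov property gives $\Pro_v(N\ge j)\le(1-p)^j$, and so $\Ex_v[N]\le(1-p)/p$.
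\end{proof}

\section{Derivation of Results}
Fix a killed chain and an excessive function $\varphi\le1$. A \emph{fractional placement} is a vector $x\in\mathbb{R}_{\ge0}^U$ such that
\[ f_x:=\sum_{s\in U}x_sh_s\ \le\ \varphi . \]
The \emph{deficit} of a set $S$ is the function $D_S=f_x-R_S\varphi$. It is nonpositive on $S$, and it can only decrease when $S$ grows. We seek a cheap set whose deficit is small everywhere.

We begin with a quantitative maximum principle: the deficit at $v$ can exceed a level only if $v$ can reach weighted states where it exceeds that level too.

\begin{lemma}
\label{lem:max}
Let $\theta\ge0$ and $F=\{s: D_S(s)>\theta\}$. Then for every $v\in U$,
\[ D_S(v)-\theta\ \le\ \sum_{s\in F}x_s\,h^S_s(v). \]
\end{lemma}
\begin{proof}
Let $T=U\setminus F$, and note that $S\subseteq T$. By Eqn.~\ref{eq:dynkin}, $D_S=R_TD_S+G^T(MD_S)$. The first term is at most $\theta$, because $D_S\le\theta$ on $T$ and $\theta\geq 0$. Since $R_S\varphi$ is excessive, $(MD_S)(s)\le(Mf_x)(s)=x_s/g(s)$. Finally, $G^T(v,s)=0$ for $s\in T$, while for $s\in F$ Eqn.~\ref{eq:green} gives $G^T(v,s)\le G^S(v,s)\le h^S_s(v)g(s)$.
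\end{proof}

The following rounding lemma is the main technical step. Its proof borrows De Giorgi's level set iteration from elliptic regularity theory \cite{DG57}. We raise a threshold by summable amounts, while the weight of the states above the threshold decays geometrically.

\begin{lemma}
\label{lem:round}
Given a fractional placement $x$, costs $c_s\ge0$ for $s\in U$, and $\epsilon>0$, one can find in polynomial time a set $S\subseteq\{s:x_s>0\}$ with
\[ R_S\varphi\ge f_x-\epsilon\ \text{ everywhere}\qquad\text{and}\qquad c(S)\le\frac{64}{\epsilon}\sum_{s}c_sx_s . \]
\end{lemma}
\begin{proof}
Give each state the weight $w_v=c_vx_v$. For $\theta\ge0$, define
\[ F_\theta(S)=\{v:D_S(v)>\theta\},\qquad \Phi_\theta(S)=\sum_v w_v\,(D_S(v)-\theta)_+ , \]
where $z_+=\max\{z,0\}$. We will use the following claim, whose proof is deferred to Lemma~\ref{lem:step}: if $w(F_\theta(S))\le W$ and $\Phi_\theta(S)>0$, then some $s\notin S$ with $x_s>0$ satisfies
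\begin{equation}
\Phi_\theta(S)-\Phi_\theta(S\cup\{s\})\ \ge\ c_s\,\frac{\Phi_\theta(S)^2}{2W^2}.
\label{eq:step}
\end{equation}

Start with $S=\{s: x_s>0,\ c_s=0\}$, and let $W_0=\sum_vw_v$. If $W_0=0$, then $S$ contains the support of $x$, and Lemma~\ref{lem:max} with $\theta=0$ gives $D_S\le0$. Otherwise, set
\[ \theta_i=\epsilon(1-2^{-i}),\qquad W_i=4^{-i}W_0,\qquad \beta_i=(\theta_{i+1}-\theta_i)W_{i+1}=\epsilon\,2^{-i-3}W_i . \]
We run stages $i=0,1,\dots$, maintaining $w(F_{\theta_i}(S))\le W_i$ throughout stage $i$. This holds trivially for $i=0$, and adding states to $S$ cannot violate it. In stage $i$, as long as $\Phi_{\theta_i}(S)>\beta_i$, we add a state that satisfies Eqn.~\ref{eq:step} with $\theta=\theta_i$ and $W=W_i$. When the stage ends, Markov's inequality gives
\[ w(F_{\theta_{i+1}}(S))\le\frac{\Phi_{\theta_i}(S)}{\theta_{i+1}-\theta_i}\le W_{i+1}, \]
as the next stage requires.

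Suppose that stage $i$ adds $m\ge1$ states. Let $z_1\ge\dots\ge z_m>\beta_i$ be the values of $\Phi_{\theta_i}$ just before these additions, and let $z_{m+1}\ge0$ be its final value. By Eqn.~\ref{eq:step}, the stage costs at most
\[ 2W_i^2\sum_{j=1}^m\frac{z_j-z_{j+1}}{z_j^2}
\le 2W_i^2\left(\sum_{j=1}^{m-1}\Bigl(\frac1{z_{j+1}}-\frac1{z_j}\Bigr)+\frac1{z_m}\right)
\le\frac{4W_i^2}{\beta_i}=\frac{32}{\epsilon}\,2^{-i}W_0 . \]
The total over all stages is at most $64W_0/\epsilon$.

We stop on reaching an $i$ for which $W_i$ is smaller than every positive weight. Then $F_{\theta_i}(S)$ has no state of positive weight. It has no state with $x_s>0$ and $c_s=0$ either, as those belong to $S$. So $x$ vanishes on $F_{\theta_i}(S)$, and Lemma~\ref{lem:max} gives $D_S\le\theta_i<\epsilon$ on all of $U$.

The number of stages is polynomial in the bit length of the weights. At most $|U|$ states are added in total. Each is found by trying all candidates, and each trial amounts to solving a linear system.
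\end{proof}

It remains to supply the deferred claim.

\begin{lemma}
\label{lem:step}
Let $\theta\ge0$, $w(F_\theta(S))\le W$ and $\Phi_\theta(S)>0$. Then Eqn.~\ref{eq:step} holds for some $s\in F_\theta(S)$ with $x_s>0$.
\end{lemma}
\begin{proof}
Write $F=F_\theta(S)$, $\Phi=\Phi_\theta(S)$ and $e=(D_S-\theta)_+$. Let $s\in F$. Then $s\notin S$, and $\varphi(s)-R_S\varphi(s)\ge D_S(s)\ge e(s)$. By Eqn.~\ref{eq:gain}, adding $s$ to $S$ lowers $e(v)$ by at least
\[ \min\{e(v),\,h^S_s(v)e(s)\}\ \ge\ h^S_s(v)\min\{e(v),e(s)\}. \]
Applying Lemma~\ref{lem:max} at each level $\theta+\alpha$ with $0\le\alpha<e(v)$, we get
\[ \sum_{s\in F}x_sh^S_s(v)\min\{e(v),e(s)\}
=\int_0^{e(v)}\sum_{s:\,e(s)>\alpha}x_sh^S_s(v)\,d\alpha
\ge\int_0^{e(v)}(e(v)-\alpha)\,d\alpha=\frac{e(v)^2}{2}. \]
Let $\Delta_s=\Phi-\Phi_\theta(S\cup\{s\})$. Multiplying by $w_v$ and summing over $v$,
\[ \sum_{s\in F}x_s\Delta_s\ \ge\ \frac12\sum_{v\in F}w_ve(v)^2\ \ge\ \frac{\Phi^2}{2W}\ \ge\ \sum_{s\in F}x_s\,c_s\frac{\Phi^2}{2W^2}. \]
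The second inequality is Cauchy--Schwarz, and the third uses $\sum_{s\in F}x_sc_s\le W$. Since $\Phi>0$, the set $F$ contains states with $x_s>0$. One of them must have $\Delta_s\ge c_s\Phi^2/(2W^2)$.
\end{proof}

Thm.~\ref{thm:deadline} follows from two applications of Lemma~\ref{lem:round}. The first finds a rough solution, and the second refines it.

\begin{proof}[Proof of Thm.~\ref{thm:deadline}]
Let $S^*$ attain $\COST(t)$. Kill the input chain at rate $q=1/(4t)$, take $\varphi=1$, and give the states of $Z$ cost $0$. Minimize $\sum_sc_sx_s$ over all $x\ge0$ supported on $Z\cup A$ with
\[ 3/4\le f_x\le1 . \]
This is a linear program. By Lemma~\ref{lem:convert}, $h_{Z\cup S^*}\ge3/4$, so by Lemma~\ref{lem:riesz} its value is at most $c(S^*)$. Rounding with error $1/4$ gives $S_0\subseteq A$ with $c(S_0)\le256\,c(S^*)$ and $h_{Z\cup S_0}\ge1/2$. Put $Y=Z\cup S_0$. By Lemma~\ref{lem:convert}, $H(Y)\le4t$.

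If $Y=V$ we are done. Otherwise, consider a second killed chain, on $U=V\setminus Y$. It follows the input chain and dies when that chain enters $Y$. The function $\varphi=H(\cdot,Y)/(4t)$ is at most $1$, and it is excessive because $M\varphi=1/(4t)$. By Eqn.~\ref{eq:dynkin}, every $S\subseteq U$ satisfies
\begin{equation}
\varphi-R_S\varphi=\frac{H(\cdot,Y\cup S)}{4t}.
\label{eq:time}
\end{equation}
Minimize $\sum_sc_sx_s$ over all $x\ge0$ supported on $A\cap U$ with
\[ \varphi-1/4\le f_x\le\varphi . \]
By Eqn.~\ref{eq:time} and Lemma~\ref{lem:riesz}, applied to $S^*\cap U$, the value is again at most $c(S^*)$. Rounding with error $\epsilon/4$ gives $S_1\subseteq A$ with $c(S_1)\le256\,c(S^*)/\epsilon$ and $\varphi-R_{S_1}\varphi\le(1+\epsilon)/4$. By Eqn.~\ref{eq:time}, $H(Y\cup S_1)\le(1+\epsilon)t$. We return $S_0\cup S_1$.
\end{proof}

\subsection{Staying within the budget}
We turn to Thm.~\ref{thm:budget}. Suppose for now that we know a finite $t>0$ with $t\ge\OPT(B)$. Let $S^*$ be an optimal solution and let $O=Z\cup S^*$, so that $H(O)\le t$.

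We use the input chain with two different killing rates. The symbols $M,G,g,h,R$ refer to the slow rate
\[ q=2^{-12}/t , \]
and the symbols $\hat M,\hat G,\hat g,\hat h$ refer to the fast rate $1/t$.

\begin{defn}
A state $u$ is \emph{sticky} if $g(u)\ge16\,\hat g(u)$.
\end{defn}

Informally, a chain started at a sticky state keeps coming back to it well after time $t$. The algorithm can compute the sticky states. We first show that the other states of the optimum need very little weight.

\begin{lemma}
\label{lem:cheap}
Let $T\supseteq O$, and let $h_T=\sum_{s\in T}x_sh_s$ be the expansion of Lemma~\ref{lem:riesz}. If $s\in O$ is not sticky, then $x_s\le1/128$.
\end{lemma}
\begin{proof}
Run the input chain from $v$, and let $\zeta$ be an independent exponential time of mean $t$. Then $\Pro_v(\zeta<\tau_O)=1-\hat h_O(v)$ and $\Ex_v[\min\{\tau_O,\zeta\}]=t(1-\hat h_O(v))$. On the event $\zeta<\tau_O$, the expected remaining time to reach $O$ is at most $H(O)\le t$. Hence $H(v,O)\le2t(1-\hat h_O(v))$, and Lemma~\ref{lem:convert} gives
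\[ 1-h_T(v)\le qH(v,O)\le2qt\,(1-\hat h_O(v)). \]
Since $h_T(s)=\hat h_O(s)=1$, it follows that
\begin{align*}
(Mh_T)(s)&=q+\sum_{v\ne s}a(s,v)(1-h_T(v))\\
&\le2qt\Bigl(\frac1t+\sum_{v\ne s}a(s,v)(1-\hat h_O(v))\Bigr)=2qt\,(\hat M\hat h_O)(s).
\end{align*}
By Lemma~\ref{lem:riesz} for the fast rate, $(\hat M\hat h_O)(s)\le1/\hat g(s)$. Thus $x_s\le2qt\,g(s)/\hat g(s)\le32qt=1/128$.
\end{proof}

From a sticky state, on the other hand, the chain is likely to visit $O$ and then return.

\begin{lemma}
\label{lem:return}
If $u$ is sticky, then $R_Oh_u(u)\ge7/8$.
\end{lemma}
\begin{proof}
Eqn.~\ref{eq:dynkin} applied to $h_u$ gives $1=R_Oh_u(u)+G^O(u,u)/g(u)$. So it is enough to show that $G^O(u,u)\le2\hat g(u)$.

Run the input chain from $u$, and cut time into periods at the rings of an independent Poisson clock of rate $1/t$. The expected number of periods that begin before $\tau_O$ is at most $1+H(u,O)/t\le2$. If a period begins at $v$, then, given the past, the expected time spent at $u$ during that period is $\hat G(v,u)\le\hat g(u)$. So the expected time spent at $u$ before $\tau_O$ is at most $2\hat g(u)$. Killing the chain can only reduce it.
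\end{proof}

We now pick centers among the sticky states. This step is modeled on the greedy choice of centers by Hochbaum and Shmoys \cite{HS86}, and on the center capturing vertices of Panigrahy and Vishwanathan \cite{PV98}. Let $Z_0=Z$. For $j=1,2,\dots$, if some sticky state $u_j$ has $h_{Z_{j-1}}(u_j)<1/4$, put $Z_j=Z_{j-1}\cup\{u_j\}$. The process ends after $m\le n$ steps. The centers need not be sites. Define
\[ Y=\{v:h_{Z_m}(v)\ge1/4\},\qquad N_j=\{v:\ h_{Z_{j-1}}(v)<1/2\le h_{Z_j}(v)\}. \]
The set $Y$ contains $Z$ and all sticky states. The sets $N_1,\dots,N_m$ are pairwise disjoint subsets of $Y\setminus Z$. Each of them holds enough of the optimum to serve its own center.

\begin{lemma}
\label{lem:private}
For every $j$, $h_{S^*\cap N_j}(u_j)\ge1/4$.
\end{lemma}
\begin{proof}
Let $\psi=h_{u_j}-h_{Z_{j-1}}$. By Lemma~\ref{lem:return}, and because $h_{Z_{j-1}}$ is excessive,
\[ R_O\psi(u_j)\ge\frac78-h_{Z_{j-1}}(u_j)\ge\frac58 . \]
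We have $\psi\le1$ everywhere. If $\psi(v)>1/2$, then $h_{Z_j}(v)\ge h_{u_j}(v)>1/2$ and $h_{Z_{j-1}}(v)<1/2$, so $v\in N_j$. Let $\mu$ be the probability that the killed chain from $u_j$ reaches $O$, and first does so at a state of $N_j$. Then $5/8\le\mu+(1-\mu)/2$, that is, $\mu\ge1/4$. The lemma follows because $O\cap N_j=S^*\cap N_j$.
\end{proof}

Serving a single center is a coverage problem. We handle it by the familiar comparison of a greedy solution with a single element, as in \cite{KMN99}.

\begin{lemma}
\label{lem:single}
Let $u\in V$, and suppose that some $T\subseteq A$ has $h_T(u)\ge1/4$. Without knowing $T$, one can find in polynomial time a set $S_u\subseteq A$ with $h_{S_u}(u)\ge1/16$ and $c(S_u)\le c(T)$.
\end{lemma}
\begin{proof}
The function $p(S)=h_S(u)$ is the probability that $S$ meets the set of visited states. So it is monotone and submodular, with $p(\emptyset)=0$. For each value $\gamma$ that occurs as a cost, run the following procedure on the sites of cost at most $\gamma$. Starting from the empty set, repeatedly add a site with the largest increase in $p$ per unit cost, until $p\ge1/8$ or no sites remain. The candidates are all the sets formed during these runs, and all single sites. Return a cheapest candidate with $p\ge1/16$.

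Consider the run with $\gamma=\max_{s\in T}c_s$. While the current value is below $1/8$, the increases offered by the sites of $T$ sum to at least $1/8$. So the chosen site gains at least $1/(8c(T))$ per unit cost, and the run does reach $1/8$. Let $s$ be the last site added, and let $S$ be the set just before. Then $c(S)\le8c(T)p(S)\le c(T)$ and $c_s\le\gamma\le c(T)$. As $p(S)+p(\{s\})\ge1/8$, one of these two candidates has value at least $1/16$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:budget}]
Compute the centers, and let $S_1=\bigcup_jS_{u_j}$. By Lemmas~\ref{lem:private} and~\ref{lem:single},
\[ c(S_1)\le\sum_jc(S^*\cap N_j)\le c(S^*\cap Y). \]

Next, give all states of $Y$ cost $0$, and keep the costs of the sites in $A\setminus Y$. Minimize the cost of $x$ over all $x\ge0$ supported on $Y\cup A$ with
\[ 1-qt\le f_x\le1 . \]
The set $T=Y\cup S^*$ contains $O$, so $h_T\ge1-qt$ by Lemma~\ref{lem:convert}, and the expansion of $h_T$ is feasible. No state of $S^*\setminus Y$ is sticky. By Lemma~\ref{lem:cheap}, the value of the program is therefore at most $c(S^*\setminus Y)/128$. Apply Lemma~\ref{lem:round} with $\varphi=1$ and $\epsilon=1/2$, and let $S_2\subseteq A$ be the part of the output that lies outside $Y$. Then
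\[ c(S_2)\le c(S^*\setminus Y)\qquad\text{and}\qquad h_{Y\cup S_2}\ge\tfrac12-2^{-12}. \]

We output $S=S_1\cup S_2$, whose cost is at most $c(S^*)\le B$. We have $h_{Z\cup S}\ge1/16$ on $Z_m$. By Eqn.~\ref{eq:chain} and the definition of $Y$, $h_{Z\cup S}\ge1/64$ on $Y$, and hence on $Y\cup S_2$. Using Eqn.~\ref{eq:chain} once more,
\[ h_{Z\cup S}\ \ge\ \frac1{64}\Bigl(\frac12-2^{-12}\Bigr)\ \ge\ \frac1{129}\quad\text{everywhere}. \]
Lemma~\ref{lem:convert} now gives $H(Z\cup S)\le128/q=2^{19}t$.

It remains to find $t$. We have $\OPT(B)=0$ exactly when $A=V\setminus Z$ and $c(A)\le B$, which we check directly. If $\OPT(B)=\infty$, the empty set will do. Otherwise $\OPT(B)$ is a coordinate of the solution of a nonsingular linear system whose matrix is a principal submatrix of $L$. So it lies between $2^{-b}$ and $2^b$, for a computable $b$ polynomial in the input length. We run the algorithm for every power of two in this range, and discard the runs that fail or exceed the budget. Among the remaining outputs and the empty set, we return the one with the least maximum hitting time. One of the runs has $\OPT(B)\le t\le2\,\OPT(B)$, which proves the theorem.
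\end{proof}

\subsection{Other placement problems}
A shortcut edge is a trap that catches the walk on only some of its visits. We model it by an extra state in which the chain spends very little time.

\begin{proof}[Proof of Corollary~\ref{cor:shortcut}]
Let the graph have $n$ vertices. Suppose that a red vertex $v$ has $r_v$ red and $b_v$ blue out-neighbors, and that $m_v$ blue vertices are not out-neighbors of $v$. A solution is described by the numbers $j_v\le m_v$ of edges added at each $v$. Let $y(v)$ be the expected number of red-to-red steps before the walk from $v$ reaches a blue vertex. The objective is $J=1+\max_vy(v)$. When it is finite, $y$ is the solution of
\begin{equation}
(r_v+b_v+j_v)\,y(v)-\sum_{u}y(u)=r_v ,
\label{eq:short}
\end{equation}
where $u$ ranges over the red out-neighbors of $v$.

Let $Z$ consist of the blue vertices and the red vertices with $r_v=0$; the latter have $y(v)=0$. Every other vertex $v$ jumps to each of its out-neighbors at rate $1/r_v$. It also gets $m_v$ new states, each entered from $v$ at rate $1/r_v$ and returning to $v$ at rate $\rho$. The new states are the sites, and have unit cost.

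Suppose that $S$ contains $j_v$ of the sites of $v$. Then $H(Z\cup S)$ is finite exactly when $J$ is. In that case, the hitting time from an unchosen site of $v$ exceeds that from $v$ by $1/\rho$. Eliminating these sites shows that the hitting times from the vertices outside $Z$ satisfy Eqn.~\ref{eq:short} with right-hand side $r_v+(m_v-j_v)/\rho$. This lies between $r_v$ and $(1+n/\rho)r_v$. The matrix of the system has a nonnegative inverse, so
\[ J\ \le\ 1+H(Z\cup S)\ \le\ (1+n/\rho)\,J . \]

For the first claim, take $\rho=n$ and apply Thm.~\ref{thm:budget} with $B=k$. For the second, take $\rho=n/\epsilon$. Run the algorithm of Thm.~\ref{thm:deadline} for the powers $t$ of $1+\epsilon$ that cover the possible range of $\OPT(k)$, and keep the best output with at most $512k/\epsilon$ sites. Its objective is within a factor $(1+\epsilon)^3$ of the optimum, and we rescale $\epsilon$.
\end{proof}

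Lemma~\ref{lem:round} also bounds the number of traps needed in terms of the eigenvalues $\lambda_1,\dots,\lambda_n$ of $L$. Avena and Gaudilli\`ere \cite{AG13} showed that the roots of a random spanning forest form a \emph{random} set of expected size $\sum_iq/(q+\lambda_i)$ whose hitting time, averaged over the set, is at most $1/q$ from each fixed start. At the price of a constant factor, a single set works for all starts.

\begin{corollary}
For every chain and every rational $q>0$, one can find in polynomial time a set $S\subseteq V$ with $H(S)\le1/q$ and $|S|\le128\sum_iq/(q+\lambda_i)$.
\end{corollary}
\begin{proof}
Kill the chain at rate $q$. By Lemma~\ref{lem:riesz} with $\varphi=1$ and the set $V$, the vector $x_s=q\,g(s)$ has $f_x=1$. Its total weight is $q\operatorname{tr}G=\sum_iq/(q+\lambda_i)$. Apply Lemma~\ref{lem:round} with unit costs and $\epsilon=1/2$, and then Lemma~\ref{lem:convert}.
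\end{proof}

\subsection{Lower bounds}
Both parts of Thm.~\ref{thm:hard} come from vertex cover. Its connection with optimal trap sets is known (see \cite{Hunt18}).

\begin{proof}[Proof of Thm.~\ref{thm:hard}]
(a) Vertex cover is NP-hard in graphs of maximum degree $3$ \cite{GJS76}, and we may assume that no vertex is isolated. Take the simple random walk on such a graph, with $Z=\emptyset$ and $A=V$. If $S$ is a vertex cover, then $H(S)\le1$. Otherwise $S$ misses an edge $uv$, say with $H(u,S)\le H(v,S)$. Then $H(u,S)\ge1+H(v,S)/3\ge1+H(u,S)/3$, so $H(S)\ge3/2$. A ratio below $3/2$ would thus decide whether there is a vertex cover of size $k$.

(b) Vertex cover in $d$-uniform hypergraphs is NP-hard to approximate within any constant smaller than $d-1$ \cite{DGKR05}. Given such a hypergraph, create a site for each vertex, a state for each hyperedge, and one existing trap. A hyperedge jumps to each of its vertices at rate $1$, and a vertex jumps to the existing trap at rate $1$. The hitting time from a vertex is at most $1$. From a hyperedge with $i$ vertices outside $S$, it is $(1+i)/d$. Hence $H(Z\cup S)\le1$ if $S$ is a vertex cover, and $H(Z\cup S)=1+1/d$ if it is not. So $\COST(1)$ is the size of a minimum vertex cover, and for $\epsilon<1/d$ every $S$ with $H(Z\cup S)\le1+\epsilon$ is a vertex cover.
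\end{proof}

\section{Conclusions}
We have determined, up to constant factors, how well the maximum hitting time of a Markov chain can be minimized in polynomial time. Within the budget, a constant ratio is achievable, and an approximation scheme is not unless $\mathrm{P}=\mathrm{NP}$. A ratio of $1+\epsilon$ costs a factor $\Theta(1/\epsilon)$ in the budget. The algorithms need no reversibility, so the $\log^* n$ barrier for directed shortest path distances has no counterpart for random walks.

The constant in Thm.~\ref{thm:budget} is large, and we have not evaluated the algorithms experimentally. Narrowing the gap between that constant and the lower bound of $3/2$ is a natural next step. Our results also do not address the average hitting time from a prescribed starting distribution.

\begin{thebibliography}{99}
\bibitem{AWG23} F.~Adriaens, H.~Wang, and A.~Gionis, ``Minimizing hitting time between disparate groups with shortcut edges,'' in \emph{KDD}, 2023. arXiv:2306.03571.
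\bibitem{Archer01} A.~Archer, ``Two $O(\log^* k)$-approximation algorithms for the asymmetric $k$-center problem,'' in \emph{IPCO}, 2001.
\bibitem{AG13} L.~Avena and A.~Gaudilli\`ere, ``Random spanning forests, Markov matrix spectra and well distributed points,'' arXiv:1310.1723, 2013.
\bibitem{BNS10} V.~S. Borkar, J.~Nair, and N.~Sanketh, ``Manufacturing consent,'' in \emph{Allerton Conference on Communication, Control, and Computing}, 2010.
\bibitem{CGH05} J.~Chuzhoy, S.~Guha, E.~Halperin, S.~Khanna, G.~Kortsarz, R.~Krauthgamer, and J.~Naor, ``Asymmetric $k$-center is $\log^* n$-hard to approximate,'' \emph{J. ACM}, vol.~52, 2005.
\bibitem{CABP14} A.~Clark, B.~Alomair, L.~Bushnell, and R.~Poovendran, ``Minimizing convergence error in multi-agent systems via leader selection: A supermodular optimization approach,'' \emph{IEEE Trans. Automat. Control}, vol.~59, 2014.
\bibitem{DG57} E.~De~Giorgi, ``Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari,'' \emph{Mem. Accad. Sci. Torino}, 1957.
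\bibitem{DGKR05} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev, ``A new multilayered PCP and the hardness of hypergraph vertex cover,'' \emph{SIAM J. Comput.}, vol.~34, 2005.
\bibitem{GJS76} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer, ``Some simplified NP-complete graph problems,'' \emph{Theoret. Comput. Sci.}, vol.~1, 1976.
\bibitem{GMS26} A.~Gionis, A.~Mazzetto, and I.~Sarpe, ``Optimizing expected random-walk escape via link insertions,'' arXiv:2612.26490, 2026.
\bibitem{HMRU21} S.~Haddadan, C.~Menghini, M.~Riondato, and E.~Upfal, ``RePBubLik: Reducing polarized bubble radius with link insertions,'' in \emph{WSDM}, 2021.
\bibitem{HS86} D.~S. Hochbaum and D.~B. Shmoys, ``A unified approach to approximation algorithms for bottleneck problems,'' \emph{J. ACM}, vol.~33, 1986.
\bibitem{Hunt17} F.~Y. Hunt, ``Finding optimal sinks for random walkers in a network,'' arXiv:1704.02365, 2017.
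\bibitem{Hunt18} F.~Y. Hunt, ``Using first hitting times to find sets that maximize the convergence rate to consensus,'' arXiv:1812.08881, 2018.
\bibitem{KSK76} J.~G. Kemeny, J.~L. Snell, and A.~W. Knapp, \emph{Denumerable Markov Chains}, 2nd ed. Springer, 1976.
\bibitem{KMN99} S.~Khuller, A.~Moss, and J.~Naor, ``The budgeted maximum coverage problem,'' \emph{Inform. Process. Lett.}, vol.~70, 1999.
\bibitem{KMGG08} A.~Krause, H.~B. McMahan, C.~Guestrin, and A.~Gupta, ``Robust submodular observation selection,'' \emph{J. Mach. Learn. Res.}, vol.~9, 2008.
\bibitem{LYHC14} R.-H. Li, J.~X. Yu, X.~Huang, and H.~Cheng, ``Random-walk domination in large graphs,'' in \emph{ICDE}, 2014.
\bibitem{MMG15} C.~Mavroforakis, M.~Mathioudakis, and A.~Gionis, ``Absorbing random-walk centrality: Theory and algorithms,'' in \emph{ICDM}, 2015.
\bibitem{PV98} R.~Panigrahy and S.~Vishwanathan, ``An $O(\log^* n)$ approximation algorithm for the asymmetric $p$-center problem,'' \emph{J. Algorithms}, vol.~27, 1998.
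\end{thebibliography}

\end{document}
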